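\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,geometry,hyperref}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\N{{\mathbb N}}
\def\C{{\mathcal C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=4pt
\title[Uniqueness and non-uniqueness for the Boltzmann hierarchy]
{On the uniqueness and non-uniqueness of large solutions to the Boltzmann hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ampatzoglou, Miller, Pavlovi\'c and Taskovi\'c proved that mild solutions of the Boltzmann hierarchy in polynomially weighted $L^\infty$ spaces are unique when the chemical potential is large, which is a smallness condition. We determine when this condition can be dropped. For cross-sections $|u|^\gamma b$ with $-d<\gamma\le1$ and $b$ integrable, in any dimension $d\ge2$, uniqueness holds for every chemical potential if and only if $\gamma<1$. For $\gamma=1$, in particular for hard spheres, there are nonzero solutions with zero initial data, however strong the polynomial weights. Among continuous admissible solutions with $\gamma=1$, uniqueness holds for every chemical potential if and only if the exponent of the velocity weight is at least $d+2$. Below this exponent the Boltzmann equation itself has infinitely many bounded, continuous, non-negative solutions with the same Maxwellian datum. We also prove global existence for small data without assuming admissibility.
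\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns large solutions of the Boltzmann hierarchy, the infinite linear system
\[
\partial_t f^{(k)}+\sum_{i=1}^k v_i\cdot\nabla_{x_i}f^{(k)}=\C^{k+1}f^{(k+1)},\qquad k\in\N,
\]
for functions $f^{(k)}$ of time and of $k$ positions and velocities in $\R^d$ (see Section \ref{sec:main}). The tensor powers $f^{\otimes k}$ solve it whenever $f$ solves the Boltzmann equation
\[
\partial_tf+v\cdot\nabla_xf=Q(f,f).
\]
The hierarchy is the limit of the particle dynamics in Lanford's derivation of this equation \cite{La,GST}, and its uniqueness implies propagation of chaos in that limit. For the derivation on long time intervals see \cite{DHM}.

Uniqueness for the hierarchy is classical under Gaussian bounds in velocity \cite{La,GST}, and small solutions with Gaussian bounds in space and velocity are global \cite{IP,De}. In Sobolev classes, uniqueness was obtained for various kernels in \cite{CDP,CH,CSZ}, by means of the board game of Klainerman and Machedon \cite{KM}. Solutions near equilibrium are treated in \cite{EP,Mi}.

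The work closest to ours is that of Ampatzoglou, Miller, Pavlovi\'c and Taskovi\'c \cite{AMPT}. Building on the near vacuum theory of Bellomo and Toscani \cite{BT,To}, they consider cross-sections $|u|^\gamma b(\hat u\cdot\sigma)$ and solutions satisfying
\begin{equation}\label{class}
|f^{(k)}(t,X_k,V_k)|\le Ce^{-\mu k}\prod_{i=1}^k\jb{x_i-tv_i}^{-p}\jb{v_i}^{-q},
\end{equation}
where $\mu$ is the chemical potential. They assume that $d\ge3$, $b$ is bounded, $1-d<\gamma\le1$, $p>1$ and $q>\max\{d-1+\gamma,d-1\}$. For $\mu$ large enough they prove uniqueness \cite[Theorem 2.7]{AMPT}, as well as global existence for admissible data, that is, for consistent families of symmetric probability densities \cite[Theorem 2.10]{AMPT}. The condition on $\mu$ confines both results to a neighborhood of vacuum. Our aim is to decide whether uniqueness needs it.

\subsection*{The results in a nutshell}
We allow every $d\ge2$, every $\gamma\in(-d,1]$, every integrable $b$, and all $p>1$ and $q>\max\{d-1+\gamma,0\}$.

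\subsubsection*{(i) Uniqueness without smallness}
For $\gamma<1$, uniqueness holds in the class \eqref{class} for every $\mu\in\R$ (Theorem \ref{thm:unique}(i)). We prove an a priori estimate whose constant is small on short time intervals, and we dominate the whole Dyson series by a tensorized supersolution. No board game is needed. For $\gamma=1$ and $q\ge d+2$, uniqueness holds for every $\mu$ among continuous solutions that are admissible at all times (Theorem \ref{thm:adm}(i)). Here we refine the $L^1$ argument of Di Blasio \cite{DB}, and transfer it to the hierarchy by a superposition principle, as was done for quantum hierarchies in \cite{ALR}.

\subsubsection*{(ii) Non-uniqueness for hard spheres}
The main part of the paper shows that both statements are sharp. For $\gamma=1$ and all $p,q$, uniqueness in the class \eqref{class} fails for some $\mu$ (Theorem \ref{thm:unique}(ii)). For $q<d+2$ it fails even among tensorized admissible solutions (Theorem \ref{thm:adm}(ii)).

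The reason is that a particle of speed $|v|\gg1$ crosses the gas in a time of order $|v|^{-1}$ and collides at a rate of order $|v|^\gamma$. For $\gamma=1$ these effects balance, and a dense cloud sustains a cascade that comes down from infinite velocity. The construction has three steps.
\begin{enumerate}
\item The possible decay rates of the cascade are the characteristic exponents of a stationary transport problem. Dense positive clouds give rates close to $|v|^{-d-2}$.
\item By subharmonicity of the spectral radius, clouds of complex amplitude give arbitrarily fast rates. Complex amplitudes are allowed because the hierarchy is linear.
\item We inject particles of speed $N$, tune their number so that the response has a prescribed norm, and let $N\to\infty$. Two Liouville theorems and a compactness lemma show that the injection disappears while the response survives.
\end{enumerate}

The idea of feeding a solution from infinite velocity is due to Wennberg \cite{We}, for the space homogeneous equation; see also \cite{LW}. There conservation of energy fixes the size of the injection. In our setting fast particles leak out of the cloud at every scale, and a spectral problem takes the place of the conservation law. Non-uniqueness of renormalized and entropy solutions for hard spheres on the torus has recently been announced in \cite{OA}, for specially constructed data of finite mass, energy and entropy. Our solutions are of a different kind. They are bounded and continuous and start from a Maxwellian, but we do not claim that they have finite energy. A failure of uniform continuity of the hard sphere solution map at low Sobolev regularity is proved in \cite{CGSZ}.

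\subsubsection*{(iii) Existence without admissibility}
For $\gamma>1-d$ and $\mu$ large, the supersolution in (i) makes the Dyson series converge globally in time for all initial data (Theorem \ref{thm:exist}). It also gives for all data the stability estimate that \cite{AMPT} obtains for tensorized data.

\subsection*{Future directions}
For $\gamma=1$, our results show that the infimum of the chemical potentials for which uniqueness holds is finite. We do not determine its value. Global existence for large admissible data is not addressed either.

\subsection*{Organization of the paper}
Section \ref{sec:main} fixes the notation and states the results. The uniqueness statements are proved in Section \ref{sec:unique}, the non-uniqueness statements in Section \ref{sec:non}, and the existence theorem in Section \ref{sec:exist}. The Appendix contains the proofs of two weighted estimates and of a formula for the gain term.

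\section{Notation and main results}\label{sec:main}

\subsection{The Boltzmann hierarchy}
Throughout, $d\ge2$ and
\begin{equation}\label{kernel}
B(\sigma,u)=|u|^\gamma b(\hat u\cdot\sigma),\qquad -d<\gamma\le1,\qquad \int_{\S^{d-1}}b(\hat u\cdot\sigma)\,d\sigma=1,
\end{equation}
where $\hat u=u/|u|$ and $b$ is Borel, non-negative and even. Hard spheres correspond to $\gamma=1$. Given $v,v_1\in\R^d$ and $\sigma\in\S^{d-1}$, we put
\[
u=v_1-v,\qquad \xi=\frac{u+|u|\sigma}2,\qquad \eta=\frac{u-|u|\sigma}2,\qquad v^*=v+\xi,\qquad v_1^*=v+\eta .
\]
Thus $\xi+\eta=u$ and $\xi\cdot\eta=0$. The collision operator is $Q=Q^+-Q^-$, with
\[
Q^+(f,h)(v)=\iint B(\sigma,u)f(v^*)h(v_1^*)\,d\sigma\,dv_1,\qquad Q^-(f,h)=f\,\nu[h],\qquad \nu[h](v)=\int|u|^\gamma h(v_1)\,dv_1 .
\]
Since $b$ is even, $Q^+(f,h)=Q^+(h,f)$.

Write $X_k=(x_1,\dots,x_k)$ and $V_k=(v_1,\dots,v_k)$. The operator in the hierarchy is $\C^{k+1}=\sum_{j=1}^k(\C^+_{j,k+1}-\C^-_{j,k+1})$, where
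\begin{align*}
\C^+_{j,k+1}f^{(k+1)}(X_k,V_k)&=\iint B(\sigma,v_{k+1}-v_j)f^{(k+1)}(X_k,x_j,V_k^{*j},v^*_{k+1})\,d\sigma\,dv_{k+1},\\
\C^-_{j,k+1}f^{(k+1)}(X_k,V_k)&=\iint B(\sigma,v_{k+1}-v_j)f^{(k+1)}(X_k,x_j,V_k,v_{k+1})\,d\sigma\,dv_{k+1}.
\end{align*}
Here $(v_j^*,v_{k+1}^*)$ is obtained from $(v_j,v_{k+1})$ by the rule above, and $V_k^{*j}$ is $V_k$ with $v_j$ replaced by $v_j^*$.

Let $T_k^sh(X_k,V_k)=h(X_k-sV_k,V_k)$, and let $\mathcal T^s=(T_k^s)_{k\ge1}$ act on sequences. The mild form of the hierarchy is
\begin{equation}\label{BH}
T_k^{-t}f^{(k)}(t)=f_0^{(k)}+\int_0^tT_k^{-s}\C^{k+1}f^{(k+1)}(s)\,ds,\qquad k\in\N .
\end{equation}
We set $Q_s^\pm(f,h)=T_1^{-s}Q^\pm(T_1^sf,T_1^sh)$ and $Q_s=Q_s^+-Q_s^-$. Explicitly,
\begin{equation}\label{Qs}
Q_s^+(f,h)(x,v)=\iint B(\sigma,u)f(x-s\xi,v+\xi)\,h(x-s\eta,v+\eta)\,d\sigma\,du,
\end{equation}
and $Q_s^-$ is given by the same formula with $(0,u)$ in place of $(\xi,\eta)$. With $f^\#(t)=T_1^{-t}f(t)$, the mild form of the Boltzmann equation is
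\begin{equation}\label{BE}
f^\#(t)=f_0+\int_0^tQ_s\big(f^\#(s),f^\#(s)\big)\,ds .
\end{equation}
We shall often use the identity
\begin{equation}\label{tensor}
T_k^{-s}\C^\pm_{j,k+1}T_{k+1}^s\,h^{\otimes(k+1)}=h^{\otimes(j-1)}\otimes Q_s^\pm(h,h)\otimes h^{\otimes(k-j)} .
\end{equation}
Together with the product rule, it shows that tensor powers of solutions of \eqref{BE} solve \eqref{BH}.

\subsection{The functional spaces}
Let $\jb y=(1+|y|^2)^{1/2}$ and $M_{p,q}(x,v)=\jb x^{-p}\jb v^{-q}$. We denote by $\mathcal X_{p,q,\mu}$ the space of sequences $G=(g^{(k)})_{k\ge1}$ of real Borel functions, symmetric under permutations of the particles, for which
\[
\|G\|_{p,q,\mu}=\sup_{k\in\N}\ \sup_{X_k,V_k}\ e^{\mu k}\,\frac{|g^{(k)}(X_k,V_k)|}{M_{p,q}^{\otimes k}(X_k,V_k)}<\infty .
\]
The collision operators only see the null sets $\{x_{k+1}=x_j\}$. For this reason functions are defined everywhere, and the suprema are true suprema.

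\begin{definition}
A sequence $F=(f^{(k)})_{k\ge1}$ of Borel functions is a \textbf{mild $\mu$-solution} on $[0,T]$ if $\mathcal T^{-t}F(t)$ is bounded in $\mathcal X_{p,q,\mu}$ for $t\in[0,T]$ and \eqref{BH} holds at every point. It is \textbf{regular} if moreover each $f^{(k)}$ is continuous and $t\mapsto\mathcal T^{-t}F(t)$ is continuous in $\mathcal X_{p,q,\mu}$.
\end{definition}

In the range of parameters considered below, the integrals in \eqref{BH} converge absolutely by Proposition \ref{prop:apriori}.

\begin{definition}
A sequence $(g^{(k)})_{k\ge1}$ is \textbf{admissible} if each $g^{(k)}$ is a symmetric probability density and $g^{(k)}=\int g^{(k+1)}dx_{k+1}dv_{k+1}$ almost everywhere. An \textbf{admissible $\mu$-solution} is a mild $\mu$-solution $F$ such that, for every $t$, the sequence $F(t)$ is admissible and consists of continuous functions.
\end{definition}

Continuity is included so that admissibility, which is an almost everywhere condition, also constrains the values on $\{x_{k+1}=x_j\}$.

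\begin{remark}
The solutions of \cite{AMPT} are norm continuous in time. Our uniqueness results therefore concern a larger class, while our counterexamples, being regular, lie in their class. The weights $\jb{\alpha x}$ and $\jb{\beta v}$ used there reduce to ours by the symmetry
\begin{equation}\label{scaling}
f(t,x,v)\ \longmapsto\ \alpha^{-1}\beta^{1-d-\gamma}f(\beta t/\alpha,\,x/\alpha,\,v/\beta)
\end{equation}
and its analogue for the hierarchy. This reduction and the normalization of $b$ only shift $\mu$ and rescale $T$.
\end{remark}

\subsection{Main results}
The first theorem identifies the cross-sections for which uniqueness needs no smallness.

\begin{theorem}\label{thm:unique}
Assume \eqref{kernel}. Let $T>0$, $p>1$ and $q>\max\{d-1+\gamma,0\}$.
\begin{itemize}
\item[(i)] If $\gamma<1$, then for every $\mu\in\R$, two mild $\mu$-solutions on $[0,T]$ with the same initial data coincide.
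\item[(ii)] If $\gamma=1$, then for some $\mu\in\R$ there is a nonzero regular mild $\mu$-solution on $[0,T]$ with zero initial data.
\end{itemize}
\end{theorem}

The second theorem shows how much admissibility helps when $\gamma=1$.

\begin{theorem}\label{thm:adm}
Assume \eqref{kernel} with $\gamma=1$. Let $T>0$, $p>1$ and $q>d$.
\begin{itemize}
\item[(i)] If $q\ge d+2$, then for every $\mu\in\R$, two admissible $\mu$-solutions on $[0,T]$ with the same initial data coincide.
\item[(ii)] If $q<d+2$, then there are $\mu\in\R$, a Gaussian probability density $f_0$, and infinitely many regular admissible $\mu$-solutions on $[0,T]$ of the form $(f^{\otimes k})_{k\ge1}$ with $f(0)=f_0$.
\end{itemize}
\end{theorem}

The last theorem is global well-posedness near vacuum for arbitrary data.

\begin{theorem}\label{thm:exist}
Assume \eqref{kernel} with $\gamma>1-d$. Let $p>1$ and $q>d-1+\gamma$. Suppose that $e^\mu\ge4C_{p,q}$, where $C_{p,q}$ is the constant in \eqref{apriori} for $\theta=0$, and put $\mu'=\mu+\ln2$. Then every $F_0\in\mathcal X_{p,q,\mu'}$ is the initial datum of a mild $\mu$-solution $F$ on $[0,\infty)$, unique on each interval $[0,T]$. It satisfies
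\[
\sup_{t\ge0}\|\mathcal T^{-t}F(t)\|_{p,q,\mu}\le\|F_0\|_{p,q,\mu'},
\]
and each $T_k^{-t}f^{(k)}(t)$ converges pointwise as $t\to\infty$. The map $t\mapsto \mathcal T^{-t}F(t)$ is continuous in $\mathcal X_{p,q,\mu}$ if $\gamma<1$, and in $\mathcal X_{p,q',\mu}$ for every $q'<q$ if $\gamma=1$.
\end{theorem}

\begin{remark}
The condition $q>d-1+\gamma$ is needed for \eqref{BH} to make sense on the class \eqref{class}. Indeed, $\int_0^tQ_s^-(M_{p,q},M_{p,q})\,ds\ge c(x,v)\int_{|u|>1/t}|u|^{\gamma-1}\jb{v+u}^{-q}du$, which is infinite for $q\le d-1+\gamma$.
\end{remark}

\section{Uniqueness of solutions to the Boltzmann hierarchy}\label{sec:unique}

In this section we prove part (i) of Theorems \ref{thm:unique} and \ref{thm:adm}. Subsection \ref{ss:apriori} contains the estimates used throughout the paper. Subsection \ref{ss:major} treats $\gamma<1$, and Subsection \ref{ss:adm} treats admissible solutions for $\gamma=1$.

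\subsection{A priori estimates}\label{ss:apriori}
We shall also need a Gaussian weight in space. We therefore put $\varpi_p(x)=\jb x^{-p}$ for $1<p<\infty$ and $\varpi_\infty(x)=e^{-|x|^2}$, and we write $M_{p,q}=\varpi_p(x)\jb v^{-q}$ in both cases.

\begin{proposition}\label{prop:apriori}
Let $1<p\le\infty$, let $M=M_{p,q}$, and let $J\subset\R$ be an interval.
\begin{itemize}
\item[(i)] If $\theta\in[0,1]$, $\lambda:=d-1+\gamma+\theta\in(0,d]$ and $q>\lambda$, then
\begin{equation}\label{apriori}
\int_J(Q_s^++Q_s^-)(M,M)\,ds\le C|J|^\theta M .
\end{equation}
\item[(ii)] If $\gamma=1$, $\theta\in(0,1]$ and $q-\theta>d$, then, with $M^V=M\one_{|v|>V}$,
\begin{align}
\int_JQ_s^\pm(M,M)\,ds&\le C\big(|J|\jb v\big)^\theta M,\label{short}\\
\int_JQ_s^\pm(M^V,M^V)\,ds&\le CV^{-\theta}M.\label{tail}
\end{align}
\end{itemize}
The constants depend only on $d,\gamma,p,q,\theta$. In particular they do not depend on $b$.
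\end{proposition}

The proof rests on two lemmas, proved in the Appendix. They are variants of estimates in \cite{BT,To} and \cite[Lemmas 3.3 and 3.4]{AMPT}; see also \cite{Lu} for related bounds. In the first one, $|\xi+\eta|$ replaces the quantity $\min\{|\xi|,|\eta|\}$ of \cite{AMPT}. This removes an angular singularity and permits $d=2$ and unbounded $b$.

\begin{lemma}\label{lem:x}
Let $1<p\le\infty$ and $\xi\cdot\eta=0$. Then
\[
\int_J\varpi_p(x-s\xi)\varpi_p(x-s\eta)\,ds\le C\min\{|J|,|\xi+\eta|^{-1}\}\,\varpi_p(x).
\]
\end{lemma}

\begin{lemma}\label{lem:v}
Let $0<\lambda\le d$ and $q,r>\lambda$. Then, with $C$ independent of $b$,
\[
\iint|u|^{\lambda-d}\,b(\hat u\cdot\sigma)\max\{\jb{v^*},\jb{v_1^*}\}^{-q}\min\{\jb{v^*},\jb{v_1^*}\}^{-r}\,d\sigma\,du\le C\jb v^{-q}.
\]
The same holds with $(v,v_1)$ in place of $(v^*,v_1^*)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
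By \eqref{Qs} and Lemma \ref{lem:x},
\[
\int_JQ_s^+(M,M)\,ds\le C\varpi_p(x)\iint|u|^\gamma\min\{|J|,|u|^{-1}\}\,b(\hat u\cdot\sigma)\jb{v^*}^{-q}\jb{v_1^*}^{-q}\,d\sigma\,du .
\]
We have $\min\{|J|,|u|^{-1}\}\le|J|^\theta|u|^{\theta-1}$, so Lemma \ref{lem:v} with $r=q$ gives \eqref{apriori}. For \eqref{short} we also use $|u|\le2\jb{v^*}\jb{v_1^*}$, and apply Lemma \ref{lem:v} with $\lambda=d$ and both exponents equal to $q-\theta$. In \eqref{tail} both $|v^*|$ and $|v_1^*|$ exceed $V$. We bound the minimum by $|u|^{-1}$ and apply the lemma with $\lambda=d$ and $r=q-\theta$. The loss term is treated identically, with $(0,u)$ in place of $(\xi,\eta)$.
\end{proof}

\subsection{A majorant for the Dyson series}\label{ss:major}
Let $J$ be an interval with left endpoint $t_0$. For a time dependent sequence $G=(g^{(k)})_{k\ge1}$ define
\[
(\mathcal DG)^{(k)}(t)=\int_{t_0}^tT_k^{-s}\C^{k+1}T_{k+1}^sg^{(k+1)}(s)\,ds,\qquad t\in J .
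\]
Let $\mathcal D_+$ be the same operator with $\C^+_{j,k+1}+\C^-_{j,k+1}$ in place of $\C^+_{j,k+1}-\C^-_{j,k+1}$. It is monotone, and $|\mathcal DG|\le\mathcal D_+|G|$. We write $h^\otimes=(h^{\otimes k})_{k\ge1}$. The next lemma is an instance of the classical method of majorants.

\begin{lemma}\label{lem:major}
Suppose that $\int_J(Q_s^++Q_s^-)(M,M)\,ds\le\Lambda M$, and let $a>0$ satisfy $4a\Lambda\le1$. Then, on $J$,
\[
\sum_{n=0}^\infty\mathcal D_+^n(aM)^\otimes\le\big((1+4a\Lambda)aM\big)^\otimes .
\]
Consequently, if $G=\mathcal DG$ and $|G|\le C(aM)^\otimes$ on $J$, then $G=0$ on $J$.
\end{lemma}

\begin{proof}
Let $W(t)=aM+4a^2\int_{t_0}^t(Q_s^++Q_s^-)(M,M)\,ds$. Then $W\le(1+4a\Lambda)aM\le2aM$. At each point $(x,v)$, the function $W$ is absolutely continuous in $t$ and satisfies $\partial_tW\ge(Q_t^++Q_t^-)(W,W)$. The product rule and \eqref{tensor} give $W^\otimes\ge(aM)^\otimes+\mathcal D_+W^\otimes$. By iteration, $W^\otimes$ dominates every partial sum of the series. For the last assertion, $|G|=|\mathcal D^nG|\le C\mathcal D_+^n(aM)^\otimes$, and the terms of a convergent series tend to zero.
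\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(i)]
By linearity we may assume that $F_0=0$. Since $-d<\gamma<1$, we can choose $\lambda$ with
\[
\max\{d-1+\gamma,0\}<\lambda<\min\{q,d,d+\gamma\}.
\]
Then $\theta=\lambda-(d-1+\gamma)$ lies in $(0,1)$, and \eqref{apriori} applies. Divide $[0,T]$ into finitely many closed intervals $J$ with $4e^{-\mu}C|J|^\theta\le1$. If $G(t)=\mathcal T^{-t}F(t)$ vanishes at the left endpoint of $J$, then $G=\mathcal DG$ on $J$, so $G=0$ on $J$ by Lemma \ref{lem:major}. Induction over the intervals gives $F=0$.
\end{proof}

\subsection{Admissible solutions for hard spheres}\label{ss:adm}
We begin with the Boltzmann equation. The $L^1$ argument of \cite{DB} uses the weight $\jb v^2$, which is not integrable against $\jb v^{-d-2}$. We use a slightly smaller power. The resulting error is absorbed because a fixed fraction of the particles never collides again.

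\begin{proposition}\label{prop:L1}
Let $\gamma=1$ and $p>1$. Let $f,\tilde f\in L^\infty([0,T],L^1(\R^{2d}))$ satisfy $0\le f^\#,\tilde f^\#\le CM_{p,d+2}$ and solve \eqref{BE} almost everywhere with the same datum. Then $f=\tilde f$ almost everywhere.
\end{proposition}

\begin{proof}
Put $S=(f+\tilde f)/2$, $D=|f-\tilde f|$ and $\Xi=2Q^+(D,S)+S\,\nu[D]$. The difference $h=f-\tilde f$ solves
\[
(\partial_t+v\cdot\nabla_x+\nu[S])h=2Q^+(h,S)-S\,\nu[h],\qquad h(0)=0 .
\]
Hence, along almost every characteristic,
\begin{equation}\label{char}
D^\#(t)\le\int_0^t\exp\Big(-\int_s^t\nu[S]^\#\,ds'\Big)\,\Xi^\#(s)\,ds .
\end{equation}
By \eqref{apriori} there is a constant $\Lambda$ with $0\le\int_0^T\nu[S]^\#ds\le\Lambda$. Fix $m\in(1,2)$ so close to $2$ that $2^{1-m/2}(1-e^{-\Lambda})<1$. By rearrangement, and since $0<m-1<p$,
\begin{equation}\label{moment}
\int S(t,x,v)\jb v^{m+1}dv\le C\int\jb{tv}^{-p}|v|^{m-1-d}\,dv=C't^{1-m}.
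\end{equation}
Define
\[
\mathcal I(t)=\int_0^t\!\!\iint\Xi\,\jb v^m\,dx\,dv\,ds,\qquad \mathcal L(t)=\int_0^t\!\!\iint\nu[S]\,D\,\jb v^m\,dx\,dv\,ds .
\]
Inequality \eqref{char} gives $\iint D(t)\jb v^m\,dx\,dv\le\mathcal I(t)$. Multiplying it by $\nu[S]^\#(t)$ and integrating, we also get $\mathcal L(t)\le(1-e^{-\Lambda})\mathcal I(t)$.

Concavity and conservation of energy give $\jb{v^*}^m+\jb{v_1^*}^m\le2^{1-m/2}(\jb v^m+\jb{v_1}^m)$. The weak form of $Q^+$ then yields
\begin{equation}\label{povzner}
\int\Xi\,\jb v^mdv\le\iint|v-v_1|\,D(v)S(v_1)\big(2^{1-m/2}\jb v^m+3\jb{v_1}^m\big)\,dv_1\,dv .
\end{equation}
Since $D\le2S$, the right side is at most $C\int S\,dv\int S\jb v^{m+1}dv$. Thus $\mathcal I(T)<\infty$, by \eqref{moment} and the bound on the mass. Next we use $|v-v_1|\le2\jb v^m\jb{v_1}$ and \eqref{moment} in the second term of \eqref{povzner}, and obtain
\[
\mathcal I(t)\le2^{1-m/2}\mathcal L(t)+C\int_0^ts^{1-m}\mathcal I(s)\,ds\le2^{1-m/2}(1-e^{-\Lambda})\mathcal I(t)+C\int_0^ts^{1-m}\mathcal I(s)\,ds .
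\]
The first term is absorbed, and Gronwall's lemma gives $\mathcal I=0$. Hence $D=0$.
\end{proof}

To pass to the hierarchy we use the superposition principle in $\R^\N$ of Ambrosio and Trevisan \cite[Theorem 7.1]{AT}, which reads as follows. Let $(\pi_t)_{0\le t\le T}$ be a weakly continuous family of Borel probability measures on $\R^\N$, and let $c_i(t,y)$ be Borel functions with $\int_0^T\int|c_i|\,d\pi_t\,dt<\infty$. Suppose that
\begin{equation}\label{continuity}
\frac d{dt}\int\Theta\,d\pi_t=\int\sum_ic_i\,\partial_i\Theta\,d\pi_t
\end{equation}
in the sense of distributions, for all bounded $C^1$ functions $\Theta$ of finitely many coordinates with bounded gradient. Then the $\pi_t$ are the time marginals of a probability measure on $C([0,T],\R^\N)$ carried by solutions of $y_i(t)=y_i(0)+\int_0^tc_i(s,y(s))\,ds$, $i\in\N$.

\begin{proof}[Proof of Theorem \ref{thm:adm}(i)]
Let $M=M_{p,q}$ and $\mathcal K=\{h\in L^\infty(\R^{2d}):0\le h\le e^{-\mu}M,\ \int h\le1\}$. This set is weak-$*$ compact. Write $(h,\varphi)=\int h\varphi$, and fix a sequence $(\varphi_i)$ dense in $C_c(\R^{2d})$. The map $h\mapsto((h,\varphi_i))_i$ identifies $\mathcal K$ with a compact subset of $\R^\N$.

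Let $F$ be an admissible $\mu$-solution. By the Hewitt--Savage theorem \cite{HS}, for each $t$ there is a unique probability measure $\pi_t$ on the probability measures on $\R^{2d}$ such that $T_k^{-t}f^{(k)}(t)=\int h^{\otimes k}d\pi_t(h)$ for all $k$. As in \cite[Proposition 4.4]{AMPT}, it is carried by $\mathcal K$. Indeed, for each rational box $E$ we have $\int h(E)^kd\pi_t\le C(e^{-\mu}\int_EM)^k$ for all $k$, so $h(E)\le e^{-\mu}\int_EM$ almost surely.

Put $c_i(t,h)=(Q_t(h,h),\varphi_i)$ on $\mathcal K$, and $c_i=0$ elsewhere. Each $c_i$ is bounded, because $q>d+1$. On $\mathcal K$ it is measurable in $t$ and continuous in $h$ for the $L^1_{\rm loc}$ topology, which has the same Borel sets as the weak-$*$ topology. So $c_i$ is Borel. We claim that for $\phi_1,\dots,\phi_k\in C_c(\R^{2d})$,
\[
\big(T_k^{-t}\C^\pm_{j,k+1}f^{(k+1)}(t),\phi_1\otimes\dots\otimes\phi_k\big)=\int\big(Q_t^\pm(h,h),\phi_j\big)\prod_{l\ne j}(h,\phi_l)\,d\pi_t(h).
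\]
To see this, replace on both sides the position of the collision partner by an average over the ball of radius $\varepsilon$ around it. The left side then depends only on the almost everywhere class of $f^{(k+1)}(t)$, and the identity follows from Fubini's theorem. Now let $\varepsilon\to0$. The left side converges because $f^{(k+1)}(t)$ is continuous, and the right side converges by Lebesgue's differentiation theorem. In both cases the velocity weights provide domination.

By the claim and \eqref{BH}, identity \eqref{continuity} holds in integrated form for all polynomials $\Theta$. Since $\mathcal K$ is compact, polynomial approximation shows that $\pi_t$ is weakly continuous and that \eqref{continuity} holds for all $C^1$ functions of finitely many coordinates. We obtain a measure $\mathbb P$ on paths with time marginals $\pi_t$. Almost every path lies in $\mathcal K$ at rational times, hence at all times. A jointly measurable representative of such a path is the function $f^\#$ of a solution as in Proposition \ref{prop:L1}.

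By that proposition, each point of $\mathcal K$ is the starting point of at most one such path. Disintegrating $\mathbb P$ with respect to the starting point, we see that it is determined by $\pi_0$. Thus $F_0$ determines each $f^{(k)}(t)$ almost everywhere, and by continuity everywhere.
\end{proof}

\section{Non-uniqueness of solutions to the Boltzmann equation and to the Boltzmann hierarchy}\label{sec:non}

In this section $\gamma=1$. For $z\in\mathbb C$ let
\[
g(x,v)=z\,\pi^{-d/2}e^{-2|x|^2-|v|^2},\qquad \rho(x)=e^{-2|x|^2},\qquad\text{so that}\quad\int g\,dv=z\rho .
\]
Since $\xi\cdot\eta=0$, formula \eqref{Qs} gives $Q_s(g,g)=0$. So the traveling Maxwellian $T_1^tg$ solves \eqref{BE}. We shall show that other solutions have the same datum.

\begin{theorem}\label{thm:BE}
Let $\gamma=1$ and $q_0>d$. There are $z\in\mathbb C$, $q>q_0$, $T>0$ and infinitely many continuous functions $f:[0,T]\times\R^{2d}\to\mathbb C$ that solve \eqref{BE} at every point, with $f_0=g$ and
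\[
|f^\#(t,x,v)-g(x,v)|\le e^{-|x|^2}\jb v^{-q}.
\]
If $q_0<d+2$, then $z$ may be any sufficiently large positive number, and the solutions may be taken non-negative.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:unique}(ii) and \ref{thm:adm}(ii) using Theorem \ref{thm:BE}]
Call the prescribed velocity exponent $q_0$, and apply Theorem \ref{thm:BE}. By \eqref{short}, the functions $f^\#$ are H\"older continuous in time for the norm $\sup|\cdot|/M_{p,q_0}$, and they have a common bound in that norm. They conserve mass, since by \eqref{apriori} the gain and loss terms are integrable on $[0,T]\times\R^{2d}$.

The symmetry \eqref{scaling} preserves these properties. It multiplies the mass by $\alpha^{d-1}$ and the length of the time interval by $\alpha/\beta$. We can therefore reach the prescribed $T$ and, when $z>0$, unit mass. Choose $e^{-\mu}$ strictly larger than the common bound. Then $t\mapsto f^\#(t)^\otimes$ is continuous for the norm $\|\cdot\|_{p,q_0,\mu}$, and $f^\otimes$ solves \eqref{BH}. For $q_0<d+2$ this proves Theorem \ref{thm:adm}(ii). For general $q_0$, take two distinct solutions $f,\tilde f$. The real and imaginary parts of $f^\otimes-\tilde f^\otimes$ are regular mild $\mu$-solutions with zero data, and at least one of them is nonzero.
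\end{proof}

The rest of the section proves Theorem \ref{thm:BE}. Subsections \ref{ss:exp} and \ref{ss:liouville} study the linear equation that governs fast particles. Subsection \ref{ss:compact} contains the compactness lemma, and Subsection \ref{ss:construct} the construction.

\subsection{Fast particles and characteristic exponents}\label{ss:exp}
Put $\kappa(c)=2^{d-1}c^{d-2}b(2c^2-1)$ for $c>0$, and $\kappa(c)=0$ otherwise. In the Appendix we check that $\xi=(u\cdot\omega)\omega$ and $b(\hat u\cdot\sigma)d\sigma=\kappa(\hat u\cdot\omega)d\omega$ for $\omega=\hat\xi$, and we derive the Carleman type formula
\begin{equation}\label{carleman}
Q^+(f,h)(v)=\int f(w)\,\mathcal G[h(w+\cdot)](v-w)\,dw,\qquad
\mathcal GH(v)=|v|\int_{\S^{d-1}}\frac{\kappa(c)}{c^{d+1}}H\Big(\frac{|v|\omega}c\Big)d\omega,
\end{equation}
where $c=\hat v\cdot\omega$. Polar coordinates show that the transpose of $\mathcal G$ is
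\[
\mathcal G^*\varphi(v)=|v|\int\kappa(\hat v\cdot\omega)\,\varphi\big((v\cdot\omega)\omega\big)\,d\omega .
\]
The moments $\kappa_m=\int c^m\kappa(c)\,d\omega$ decrease strictly from $\kappa_0=1$ to $0$. Since $c^2=(1+\hat u\cdot\sigma)/2$ and $b$ is even, $\kappa_2=1/2$.

To a fast particle the cloud $g$ appears to be at rest. This leads to the equation
\begin{equation}\label{limit}
\partial_tH+v\cdot\nabla_xH=z\rho(x)\big(2\mathcal GH-|v|H\big),\qquad H(0)=\psi .
\end{equation}
Its stationary solutions of the form $|v|^{-d-1-m}\Psi(x,\hat v)$ satisfy $\omega\cdot\nabla_x\Psi+z\rho\Psi=2z\rho P_m\Psi$, where
\[
P_m\Psi(x,\omega)=\int_{\S^{d-1}}c^m\kappa(c)\Psi(x,\omega')\,d\omega',\qquad c=\omega\cdot\omega' .
\]
We work in the complex Hilbert space $\mathcal H=L^2(\R^d\times\S^{d-1},\rho\,dx\,d\omega)$. There $P_m$ is holomorphic in $\re m>0$, and $\|P_m\|\le\kappa_{\re m}$. The solution of $\omega\cdot\nabla_x\Psi+z\rho\Psi=\rho\phi$ that vanishes at the incoming end of each line is
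\[
R_z\phi(x,\omega)=\int_0^\infty\exp\Big(-z\int_0^s\rho(x-s'\omega)\,ds'\Big)(\rho\phi)(x-s\omega,\omega)\,ds .
\]
On each line, $|R_z\phi|\le C_z\|\phi\|_{L^2(\rho\,ds)}$. Hence $R_z$ is bounded on $\mathcal H$, and $\|\one_{|x|>r}R_z\|\to0$ as $r\to\infty$.

\begin{definition}
Let $L_{z,m}=2zR_zP_m$. The set $\Sigma(z)$ of \textbf{characteristic exponents} consists of the $m$ with $\re m>0$ for which $I-L_{z,m}$ is not invertible on $\mathcal H$.
\end{definition}

\begin{lemma}\label{lem:fredholm}
The operator $L_{z,m}^2$ is compact, $I-L_{z,m}$ is Fredholm of index zero, and $\Sigma(z)$ is at most countable.
\end{lemma}

\begin{proof}
We use velocity averaging \cite{GLPS}: if $\Psi_n$ and $\omega\cdot\nabla_x\Psi_n$ are bounded in $L^2_{\rm loc}(\R^d\times\S^{d-1})$ and $\varphi$ is bounded, then the sequence $\int\Psi_n\varphi(\omega)\,d\omega$ is precompact in $L^2_{\rm loc}(\R^d)$. Together with the decay of $\|\one_{|x|>r}R_z\|$, this shows that $PR_z$ is compact when $P$ is an integral operator in $\omega$ with polynomial kernel. Approximating $c^m\kappa(c)$ in $L^1(\S^{d-1})$ by polynomials, we see that $P_m$ is a norm limit of such operators. So $P_mR_z$ and $L_{z,m}^2$ are compact, and the Fredholm property follows. Finally, $\|L_{z,m}\|\to0$ as $m\to+\infty$. By the analytic Fredholm theorem, $I-L_{z,m}^2$ is invertible outside a discrete set, and hence so is $I-L_{z,m}$.
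\end{proof}

\begin{proposition}\label{prop:exp}
Let $m_0>0$.
\begin{itemize}
\item[(i)] If $m_0<2$, then for all sufficiently large $z>0$ the set $\Sigma(z)$ contains a real number $m\ge m_0$.
\item[(ii)] In all cases there are $z\in\mathbb C$ and $m\in\Sigma(z)$ with $\re m\ge m_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We build a subsolution from the diffusion approximation. The operator $\Pi=P_{m_0}/\kappa_{m_0}$ is an average in $\omega$ with respect to a probability density. By the Funk--Hecke formula it multiplies spherical harmonics of degree $i=1,2$ by $1-\lambda_i$, with $\lambda_i>0$. Let
\[
X=\rho^{-1}\omega\cdot\nabla_x,\qquad\phi(x)=e^{-(d+2)|x|^2}-e^{-(d+2)} .
\]
Then $X\phi$ is a spherical harmonic of degree $1$ in $\omega$. Moreover $X^2\phi=\phi_0+\phi_2$, where $\phi_2$ is a spherical harmonic of degree $2$ and
\[
\phi_0=\frac1{d\rho}\operatorname{div}(\rho^{-1}\nabla\phi)=2(d+2)(2|x|^2-1)e^{-(d-2)|x|^2}.
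\]
Set
\[
\Phi=\phi-\frac{X\phi}{\lambda_1z}+\frac{\phi_2}{\lambda_1\lambda_2z^2}.
\]
Then $(\Pi-I)\Phi-z^{-1}X\Phi=\phi_0/(\lambda_1z^2)+O(z^{-3})$, uniformly for $|x|\le2$. Therefore
\[
(1+z^{-3/2})\Pi\Phi-\Phi-z^{-1}X\Phi=z^{-3/2}\phi+\frac{\phi_0}{\lambda_1z^2}+O(z^{-5/2}).
\]
For large $z$ the right side is positive wherever $|x|\le2$ and $\Phi>0$. Indeed, for $|x|\le3/4$ the first term dominates. For $3/4\le|x|\le2$ the function $\phi_0$ has a positive lower bound, and $\Phi>0$ forces $\phi\ge-C/z$.

For large $z$ we also have $\Phi<0$ on $|x|=2$, and $1+z^{-3/2}\le2\kappa_{m_0}$ because $m_0<2$. So $\Psi=\max\{\Phi,0\}\one_{|x|\le2}$ is nonzero, Lipschitz and compactly supported, and
\[
\omega\cdot\nabla_x\Psi+z\rho\Psi\le2z\rho P_{m_0}\Psi\qquad\text{almost everywhere.}
\]
Integration along lines gives $\Psi\le L_{z,m_0}\Psi$. Since $L_{z,m_0}$ preserves positivity, its spectral radius is at least $1$. The spectral radius of $L_{z,m}$ is continuous in $m$, because $L_{z,m}^2$ is compact, and it tends to $0$ as $m\to+\infty$. It thus equals $1$ for some real $m\ge m_0$. The spectral radius of a positivity preserving operator on $L^2$ belongs to its spectrum, so $m\in\Sigma(z)$.

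(ii) Solving along lines, one finds that $I+zR_0$ has the inverse $I-zR_z$, and that $(I+zR_0)R_z=R_0$. Hence
\[
(I+zR_0)(I-L_{z,m})=I-zZ_m,\qquad Z_m:=R_0(2P_m-I).
\]
So $m$ belongs to $\Sigma(z)$ for some $z\in\mathbb C$ exactly when the spectral radius $r(Z_m)$ is positive. By Vesentini's theorem \cite{Ve}, the logarithm of the spectral radius of a holomorphic family of bounded operators is subharmonic. By (i), $\log r(Z_m)$ is not identically $-\infty$ on the half-plane $\re m>0$. It is therefore finite almost everywhere there, and in particular at some $m$ with $\re m\ge m_0$.
\end{proof}

\subsection{Two Liouville theorems}\label{ss:liouville}
Let $q>d$. A \emph{$q$-profile} with datum $\psi$ is a measurable function $H$ with
\[
|H(t,x,v)|\le Ce^{-|x-tv|^2}|v|^{-q}
\]
that solves \eqref{limit} weakly, against test functions in $C_c^\infty([0,\infty)\times\R^d\times(\R^d\setminus\{0\}))$. Note that
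\begin{equation}\label{timemoments}
\int_0^\infty t^je^{-|x-tv|^2}dt\le C_j\jb x^j|v|^{-1-j},\qquad j\ge0 .
\end{equation}
It follows that $\int_0^\infty t^j\mathcal G|H|\,dt\le C_j\jb x^j|v|^{-q-j}$, so all terms of \eqref{limit} are well defined.

\begin{proposition}\label{prop:liouville}
Let $z\in\mathbb C$ and $q>d$.
\begin{itemize}
\item[(i)] If none of the numbers $q-d+j$, $j=0,1,2,\dots$, is the real part of a point of $\Sigma(z)$, then the only $q$-profile with datum $0$ is $H=0$.
\item[(ii)] If some $m\in\Sigma(z)$ has $\re m>q-d$, then there is a non-negative $\psi\in C_c(\R^d\times\{\frac12<|v|<1\})$ that is not the datum of any $q$-profile supported in $\{|v|\le1\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be a $q$-profile and $H_j=\int_0^\infty t^jH\,dt$. Then $|H_j|\le C_j\jb x^j|v|^{-q-1-j}$, and $H_j(x-sv,v)\to0$ as $s\to+\infty$. Moreover,
\begin{equation}\label{Hj}
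v\cdot\nabla_xH_j+z\rho|v|H_j=2z\rho\,\mathcal GH_j+\begin{cases}\psi,&j=0,\\ jH_{j-1},&j\ge1.\end{cases}
\end{equation}

(i) We prove by induction that $H_j=0$, so we may assume that the last term in \eqref{Hj} vanishes. Put $m=q-d+j$ and $U(s)(x,\omega)=e^{(d+1+m)s}H_j(x,e^s\omega)$. Then $U\in L^\infty(\R,\mathcal H)$. Integrating \eqref{Hj} along lines gives the convolution equation
\[
U(s)=2zR_z\int_{\S^{d-1}}c^m\kappa(c)\,U(s-\log c)(x,\omega')\,d\omega',\qquad c=\omega\cdot\omega' .
\]
The Fourier transform of $U$ in $s$ is an $\mathcal H$-valued tempered distribution, and it satisfies $(I-L_{z,m-i\tau})\widehat U(\tau)=0$. By hypothesis the multiplier is invertible for every real $\tau$, and its inverse is smooth in $\tau$. Hence $\widehat U=0$ and $H_j=0$. Thus for almost every $(x,v)$ the function $H(\cdot,x,v)$ has Gaussian decay and all its moments vanish. So $H=0$.

(ii) Let $L=L_{z,m}$. By Lemma \ref{lem:fredholm}, the range of $I-L$ is a proper closed subspace of $\mathcal H$. It cannot contain $R_z\mathcal H$, since it would then contain $\Psi=(I-L)\Psi+L\Psi$ for every $\Psi$. By density and linearity, there is a non-negative $\phi\in C_c(\R^d\times\S^{d-1})$ such that $R_z\phi$ is not in this range. Choose a non-negative $\zeta\in C_c((\frac12,1))$ with $c_\zeta:=\int\zeta(r)r^{d+m-1}dr\ne0$, and put
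\[
\psi(x,v)=\zeta(|v|)\,\rho(x)\,\phi(x,\hat v).
\]
Suppose that $H$ is a $q$-profile with this datum, supported in $\{|v|\le1\}$. Since $\re m>q-d$, the integral $\Psi(x,\omega)=\int_0^\infty H_0(x,r\omega)r^{d+m}dr$ converges absolutely and is bounded. We integrate \eqref{Hj} for $j=0$ along lines, and then in $r$. This gives $(I-L)\Psi=c_\zeta R_z\phi$, a contradiction.
\end{proof}

\subsection{Compactness at all velocity scales}\label{ss:compact}
Fix $z\in\mathbb C$, $q>d$ and $T\in(0,1]$. Let $Y_q$ be the Banach space of complex Borel functions $h(t,y,v)$ on $[0,T]\times\R^{2d}$ with
\[
\|h\|_q=\sup|h|/M_{\infty,q}<\infty .
\]
Here $y=x-tv$ is the transported position. In terms of $h=f^\#-g$, the Boltzmann equation reads
\[
\partial_th+\nu h=2Q_t^+(g,h)+Q_t(h,h)-Q_t^-(g,h),\qquad \nu(t,y,v)=\int|u|\,g(y-tu,v+u)\,du .
\]
Let $E(t)=\exp(-\int_0^t\nu\,ds)$. By \eqref{apriori}, both $E$ and $1/E$ are bounded. Define
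\[
Kh(t)=2\int_0^t\frac{E(t)}{E(s)}Q_s^+(g,h(s))\,ds,\qquad
\mathcal N(h)(t)=\int_0^t\frac{E(t)}{E(s)}\big(Q_s(h,h)-Q_s^-(g,h)\big)\,ds .
\]
A function $h\in Y_q$ gives a solution of \eqref{BE} with datum $g$ exactly when $h=Kh+\mathcal N(h)$. If $\theta\in(0,1]$ and $q-\theta>d$, then
\begin{equation}\label{KN}
\|Kh\|_q\le C\|h\|_q,\qquad\|\mathcal N(h)-\mathcal N(h')\|_q\le C\big(T^\theta+\|h\|_q+\|h'\|_q\big)\|h-h'\|_q,
\end{equation}
with $C$ independent of $T$. This follows from \eqref{apriori}, except for the term $Q_s^-(g,h)$, where we use \eqref{short} and $|g|\le C\jb v^{-\theta}M_{\infty,q}$. The operator $K$ carries no small factor, and we have to use compactness in place of contraction.

For $\varepsilon\in(0,1]$ put $h^\varepsilon(t,y,v)=\varepsilon^{-q}h(\varepsilon t,y,v/\varepsilon)$, extended by zero to $t>T/\varepsilon$. Then
\begin{equation}\label{rescaledbound}
|h^\varepsilon(t,y,v)|\le\|h\|_q\,e^{-|y|^2}(\varepsilon^2+|v|^2)^{-q/2}.
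\end{equation}
By \eqref{carleman}, for $t\le T/\varepsilon$,
\begin{equation}\label{Keps}
(Kh)^\varepsilon(t,y,v)=2\int_0^t\!\!\iint\frac{E_\varepsilon(t)}{E_\varepsilon(s)}\,g\big(y+s(v-\varepsilon w),w\big)\,|v-\varepsilon w|\,\frac{\kappa(c)}{c^{d+1}}\,h^\varepsilon(s,y',v')\,d\omega\,dw\,ds,
\end{equation}
where
\begin{equation}\label{step}
c=\omega\cdot\frac{v-\varepsilon w}{|v-\varepsilon w|},\qquad v'=\varepsilon w+\frac{|v-\varepsilon w|}c\,\omega,\qquad y'=y+s(v-v').
\end{equation}
The factor
\[
E_\varepsilon(t)=\exp\Big(-\int_0^t\!\!\int|v-\varepsilon w|\,g\big(y+s(v-\varepsilon w),w\big)\,dw\,ds\Big)
\]
is continuous in $(\varepsilon,t,y,v)$ up to $\varepsilon=0$.

\begin{definition}
A bounded sequence $(h_n)$ in $Y_q$ is \textbf{vanishing} if, for every sequence $\varepsilon_n\in(0,1]$, we have $h_n^{\varepsilon_n}\to0$ in the sense of distributions on $\{t>0,\ v\ne0\}$.
\end{definition}

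Let $\chi_N=\one_{|v|\le N}$. The next lemma is a scale invariant form of the smoothing of iterated collisions, a method that goes back to Vidav \cite{Vi}; see also \cite{Gu}.

\begin{lemma}\label{lem:compact}
If $(h_n)$ is vanishing in $Y_q$ and $N_n\in(0,\infty]$, then $\|(\chi_{N_n}K)^3h_n\|_q\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: truncation.} In the factor $Q_s^+(g,\cdot)$ of $K$, we replace $g$ by a continuous function supported in $\{|y|,|v|\le R\}$. We also replace $b$ by an even, non-negative, continuous function with compact support in $(-1,1)$. The bound \eqref{apriori} depends on $b$ only through its integral, so these changes can be made arbitrarily small in operator norm. It thus suffices to treat the modified operator. Now $\kappa$ is continuous, with support in an interval $[c_-,c_+]\subset(0,1)$.

Take $\varepsilon=1$ in \eqref{Keps}. On the support of the integrand we have $|y+s(v-w)|\le R$ and $\jb v\le C\jb{v'}$. Since $y'=y+s(v-w)-s(v'-w)$, we also have
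\[
|y'|\ge\frac{s|v-w|}{c_+}-R\ge\frac{|y|-R}{c_+}-R .
\]
Moreover, $\int|v-w|\one_{|y+s(v-w)|\le R}\,ds\le2R$. As $c_+<1$, it follows that $|Kh|/M_{\infty,q}\to0$ as $|y|\to\infty$, uniformly in $t$, $v$ and $\|h\|_q\le1$.

\emph{Step 2: reduction to a single integral.} Suppose that the conclusion fails. Write the velocities at which the norms are nearly attained as $v_n/\varepsilon_n$, with $\varepsilon_n^2+|v_n|^2=1$. By Step 1, along a subsequence there are times $t_n\le T/\varepsilon_n$ and bounded $y_n$ such that the numbers
\[
\big((\chi_{N_n}K)^3h_n\big)^{\varepsilon_n}(t_n,y_n,v_n)
\]
stay away from zero. We may assume that $\varepsilon_n\to\varepsilon$, that $(y_n,v_n)$ converges, and that $t_n$ and $\varepsilon_nN_n$ converge in $[0,\infty]$.

Apply \eqref{Keps} three times, with variables $(s_i,w_i,\omega_i)$, $i=1,2,3$. Starting from $(y^0,v^0)=(y_n,v_n)$, rule \eqref{step} produces points $(y^i,v^i)$. Up to a bounded factor, the number above equals
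\begin{equation}\label{triple}
\int a_n\cdot\big(h_n^{\varepsilon_n}\circ\Phi_n\big)\prod_{i=1}^3d\omega_i\,dw_i\,ds_i,\qquad\Phi_n=(s_3,y^3,v^3).
\end{equation}
Here $a_n$ is the product of the kernels in \eqref{Keps}, without the factor $E_{\varepsilon_n}(t_n)$, and of the indicator functions of $\{0<s_3<s_2<s_1<t_n\}$ and $\{|v^1|,|v^2|\le\varepsilon_nN_n\}$.

On the support of $a_n$ the time $s_1$ is uniformly bounded. For $\varepsilon>0$ this follows from $t_n\le1/\varepsilon_n$, and for $\varepsilon=0$ from $s_1|v_n-\varepsilon_nw_1|\le|y_n|+R$. So the $a_n$ are uniformly bounded and supported in a fixed compact set. They converge almost everywhere, hence in $L^1$. By \eqref{rescaledbound}, the functions $h_n^{\varepsilon_n}\circ\Phi_n$ are uniformly bounded on $\{|w_i|\le R\}$, where we set them to zero if $\Phi_n$ is undefined. Indeed, if $\varepsilon=0$, then $|v^3|\ge1/2$ there for large $n$. Finally, $\Phi_n$ converges to a map $\Phi$, with all derivatives and locally uniformly on the open set where $\Phi$ is defined.

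We show in Step 3 that $\Phi$ is a submersion almost everywhere. Granting this, we may replace $a_n$ in \eqref{triple}, with an arbitrarily small error, by a fixed smooth function with compact support in the open set where $\Phi$ is a submersion, $|w_i|<R$, $s_3>0$ and $v^3\ne0$. By a partition of unity and the inverse function theorem, the push-forwards of this density under $\Phi_n$ converge in $C_c^\infty(\{t>0,\ v\ne0\})$. Since $(h_n)$ is vanishing, \eqref{triple} tends to zero. This is a contradiction.

\emph{Step 3: $\Phi$ is a submersion almost everywhere.} The points $(y^i,v^i)$ now refer to the limit. Put $\bar w_i=\varepsilon w_i$, and fix the $w_i$ so that
\begin{equation}\label{generic}
(v^0-\bar w_1)\cdot(v^0-\bar w_2)\ne0 .
\end{equation}
This excludes a null set if $\varepsilon>0$. It excludes nothing if $\varepsilon=0$, since then $|v^0|=1$. The map $\omega_i\mapsto v^i$ is a diffeomorphism from a hemisphere onto the hyperplane
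\[
(v^i-v^{i-1})\cdot(v^{i-1}-\bar w_i)=0 .
\]
Consider the map $(s_1,\omega_1,s_2,\omega_2)\mapsto(y^2,v^2)$ between spaces of dimension $2d$. Put $n_1=v^0-\bar w_1$ and $n_2=v^2-2v^1+\bar w_2$. A vector in the kernel of its differential has $\dot v^2=0$ and satisfies
\[
\dot v^1\cdot n_1=\dot v^1\cdot n_2=0,\qquad\dot s_1(v^0-v^1)+\dot s_2(v^1-v^2)+(s_2-s_1)\dot v^1=0 .
\]
Take the scalar product of the last equation with $n_1$, and then with $n_2$. We see that the vector is zero provided that
\[
s_1\ne s_2,\qquad(v^2-v^1)\cdot n_1\ne0,\qquad(v^1-v^0)\cdot n_2\ne0 .
\]
The last two expressions are affine in $v^2$, which ranges over a hyperplane with normal $v^1-\bar w_2$. This normal is parallel to $n_1$ for only one value of $v^1$. For $v^1\ne v^0$ it is not parallel to $v^1-v^0$, because $v^1-v^0$ is orthogonal to $n_1$ and, by \eqref{generic}, the normal is not. So both expressions are nonzero almost everywhere, and the map is almost everywhere a local diffeomorphism.

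It remains to note that $(y^2,v^2,s_3,\omega_3)\mapsto(s_3,y^3,v^3)$ is a submersion. Varying $\omega_3$ moves $v^3$ freely within its hyperplane. Dilating $v^2-\bar w_3$ moves it in the transversal direction $\omega_3$. Varying $y^2$ translates $y^3$.
\end{proof}

\subsection{Construction of the solutions}\label{ss:construct}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
By Proposition \ref{prop:exp} there are $z$ and $m\in\Sigma(z)$ with $\re m>q_0-d$. If $q_0<d+2$, any sufficiently large $z>0$ will do. Since $\Sigma(z)$ is at most countable, we can choose $q\in(q_0,d+\re m)$ so that both parts of Proposition \ref{prop:liouville} apply. Let $\psi$ be the function from part (ii), which is necessarily nonzero. Fix $\theta\in(0,1]$ with $q_0-\theta>d$, and write $M=M_{\infty,q}$. The numbers $T,\delta\in(0,1]$ will be chosen small in Steps 3 and 4.

\emph{Step 1: injecting particles of speed $N$.} For $N\ge1$ let $\psi_N(y,v)=N^{-q}\psi(y,v/N)$, so that $C^{-1}\le\|\psi_N\|_q\le C$. For $A\ge0$ consider the problem
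\begin{equation}\label{truncated}
\partial_th=\chi_NQ_t(g+h,g+h),\qquad h(0)=A\psi_N .
\end{equation}
Equivalently,
\begin{equation}\label{truncated2}
h=AE\psi_N+\chi_N\big(Kh+\mathcal N(h)\big).
\end{equation}
By \eqref{short}, the Picard iteration for \eqref{truncated} contracts on time intervals whose length depends only on $N$ and on a bound for the norm. The solution is unique and depends on the data in a locally Lipschitz way. It follows that the set of $A$ for which the solution exists in $Y_q$ is open in $[0,\infty)$, that $\|h\|_q$ is continuous on this set, and that the subset where $\|h\|_q\le\delta$ is closed in $[0,\infty)$. For $A=0$ the solution is $0$, and always $\|h\|_q\ge A/C$. So there is $A_N\in(0,C\delta]$ whose solution $h_N$ satisfies
\begin{equation}\label{normalization}
\|h_N\|_q=\delta .
\end{equation}
The function $h_N$ vanishes for $|v|>N$. It is continuous on $\{|v|\le N\}$, since by \eqref{Qs} and dominated convergence the Picard iterates are.

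If $z>0$, then $w=g+h_N$ is non-negative. Indeed, $w$ is real, $w(0)\ge0$, and $w=g$ for $|v|>N$. Write $w_\pm$ for its positive and negative parts, so that $Q_t^+(w,w)\ge-2Q_t^+(w_+,w_-)$. Removing the loss term by an integrating factor, we get
\[
w_-(t)\le C\chi_N\int_0^tQ_s^+(w_+,w_-)\,ds .
\]
By \eqref{short}, applied on successive short intervals, $w_-=0$.

\emph{Step 2: limits at large velocities.} Let $N_n\to\infty$ and $\varepsilon_n\to0$, and put
\[
H_n(t,x,v)=h_{N_n}^{\varepsilon_n}(t,x-tv,v).
\]
By \eqref{rescaledbound}, a subsequence converges weak-$*$, locally on $\{v\ne0\}$, to a function $H$ with $|H|\le e^{-|x-tv|^2}|v|^{-q}$. We claim that if $H_n(0)\to\psi_\infty$ locally uniformly on $\{v\ne0\}$, then $H$ is a $q$-profile with datum $\psi_\infty$.

First consider the terms that make up $\mathcal N$. By \eqref{truncated} and \eqref{short}, $|h_N(t)|\le C(t\jb v)^\theta M$ for $|v|\le N/2$. Fix $\tau,V\ge1$. For large $n$ and $t\le\varepsilon_n\tau$, we thus have $|h_{N_n}|\le C(\varepsilon_n\tau V)^\theta M+M^V$. Proposition \ref{prop:apriori} gives
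\[
\int_0^{\varepsilon_n\tau}\big(|Q_t(h_{N_n},h_{N_n})|+|Q_t^-(g,h_{N_n})|\big)\,dt\le C\big((\varepsilon_n\tau V)^\theta+V^{-\theta}\big)M .
\]
Let $n\to\infty$ and then $V\to\infty$. We see that after rescaling these terms tend to zero in $L^1_{\rm loc}(\{v\ne0\})$.

The rescaled coefficient $\nu$ is $\int|v-\varepsilon_nw|\,g(x-\varepsilon_ntw,w)\,dw$. It converges locally uniformly to $z\rho|v|$. By \eqref{carleman}, the rescaled term $Q^+_t(g,h_{N_n})$, paired with a test function $\varphi$, equals $\int H_n\Gamma_n\,dt\,dx\,dv$, where
\[
\Gamma_n(t,x,v)=\int g(x-\varepsilon_ntw,w)\,\mathcal G^*[\varphi(t,x,\varepsilon_nw+\cdot)](v-\varepsilon_nw)\,dw .
\]
The functions $\Gamma_n$ have a fixed compact support in $(t,x)$, are $O(\jb v)$, and converge pointwise to $z\rho\,\mathcal G^*\varphi$. Choose $r>0$ so that $\varphi=0$ for $|v|\le2r$. For $|v|\le r$, only $|w|\ge r/(2\varepsilon_n)$ contributes. There $\Gamma_n=O(e^{-c/\varepsilon_n^2})$ while $|H_n|\le\varepsilon_n^{-q}$, so this region is negligible. For $|v|>r$, the function $\jb v|v|^{-q}e^{-|x-tv|^2}$ is integrable in $(t,v)$, by \eqref{timemoments} and $q>d$. Hence
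\[
\int H_n\Gamma_n\longrightarrow\int z\rho H\,\mathcal G^*\varphi .
\]
Finally, we may assume that $\varepsilon_nN_n\to\ell\in[0,\infty]$. We have shown that \eqref{limit} holds for $0<|v|<\ell$. For $|v|>\ell$ the functions $H$, $\mathcal GH$ and $\psi_\infty$ all vanish. Since \eqref{limit} contains no derivative in $v$, the claim follows.

We draw two consequences. The first is that
\begin{equation}\label{Azero}
A_N\to0\qquad\text{as }N\to\infty .
\end{equation}
Otherwise $A_{N_n}\to A>0$ along some sequence. Take $\varepsilon_n=1/N_n$, so that $H_n(0)=A_{N_n}\psi$. Then $H/A$ is a $q$-profile with datum $\psi$ supported in $\{|v|\le1\}$, contrary to the choice of $\psi$.

For arbitrary $\varepsilon_n\to0$ we now have $|H_n(0)|\le CA_{N_n}|v|^{-q}\to0$. By Proposition \ref{prop:liouville}(i), every limit $H$ is zero. This gives the second consequence:
\begin{equation}\label{highscales}
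h_{N_n}^{\varepsilon_n}\to0\ \text{ in distributions on }\{t>0,\ v\ne0\},\quad\text{whenever }N_n\to\infty\text{ and }\varepsilon_n\to0 .
\end{equation}

\emph{Step 3: convergence.} Choose $N_n\to\infty$ so that $h_n:=h_{N_n}$ converges weak-$*$ in $L^\infty$. We show that $(h_n)$ is a Cauchy sequence in the larger space $Y_{q_0}$. Multiplication by $1-\chi_N$ has norm at most $N^{q_0-q}$ from $Y_q$ to $Y_{q_0}$. So \eqref{truncated2} and \eqref{Azero} give
\begin{equation}\label{almost}
h_n=Kh_n+\mathcal N(h_n)+o(1)\qquad\text{in }Y_{q_0}.
\end{equation}
Let $n_j,n_j'\to\infty$ and $D_j=h_{n_j}-h_{n_j'}$. The sequence $(D_j)$ is vanishing in $Y_{q_0}$. At scales $\varepsilon_j$ bounded below, this follows from weak-$*$ convergence. At scales $\varepsilon_j\to0$, the rescalings with exponent $q_0$ are bounded by $2\varepsilon_j^{q-q_0}|v|^{-q}$. Iterating \eqref{almost}, we obtain
\[
D_j=K^3D_j+(I+K+K^2)\big(\mathcal N(h_{n_j})-\mathcal N(h_{n_j'})\big)+o(1).
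\]
Lemma \ref{lem:compact} and \eqref{KN}, both with exponent $q_0$, give
\[
\|D_j\|_{q_0}\le o(1)+C_1(T^\theta+\delta)\|D_j\|_{q_0},
\]
where $C_1$ does not depend on $T$ or $\delta$. We require that $C_1(T^\theta+\delta)\le1/2$. Then $h_n$ converges in $Y_{q_0}$ to some $h$. This limit is continuous, satisfies $\|h\|_q\le\delta$, and solves $h=Kh+\mathcal N(h)$ at every point. If $z>0$, then $g+h\ge0$.

\emph{Step 4: the limit is not zero.} Suppose that $h=0$. Then $h_n\to0$ uniformly, and by \eqref{highscales} the sequence $(h_n)$ is vanishing in $Y_q$. Put $K_n=\chi_{N_n}K$. Iterating \eqref{truncated2}, we obtain
\[
h_n=K_n^3h_n+(I+K_n+K_n^2)\big(A_{N_n}E\psi_{N_n}+\chi_{N_n}\mathcal N(h_n)\big).
\]
By \eqref{normalization}, Lemma \ref{lem:compact}, \eqref{Azero} and \eqref{KN},
\[
\delta\le o(1)+C_2(T^\theta+\delta)\delta,
\]
where $C_2$ does not depend on $T$ or $\delta$. This is impossible if $C_2(T^\theta+\delta)\le1/2$.

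Fix $T$ small. For every sufficiently small $\delta$, we have found a solution $f^\#=g+h$ with $0<\|h\|_q\le\delta$. Letting $\delta\to0$ produces infinitely many distinct solutions.
\end{proof}

\section{Existence of solutions to the Boltzmann hierarchy}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $M=M_{p,q}$. Estimate \eqref{apriori} holds with $\theta=0$ on $J=[0,\infty)$, so Lemma \ref{lem:major} applies with $\Lambda=C_{p,q}$. The choice $a=e^{-\mu}$ gives uniqueness. For existence take $a=e^{-\mu'}$, so that $4a\Lambda\le1/2$. Viewing $F_0$ as constant in time, we get
\[
\sum_{n=0}^\infty|\mathcal D^nF_0|\le\|F_0\|_{p,q,\mu'}\big(\tfrac34e^{-\mu}M\big)^\otimes .
\]
Hence $G=\sum_n\mathcal D^nF_0$ converges at every point, and its components are symmetric. By dominated convergence, $G=F_0+\mathcal DG$. So $F(t)=\mathcal T^tG(t)$ is a mild $\mu$-solution with the stated bound.

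The integrals in \eqref{BH} converge absolutely on $[0,\infty)$, which gives the limit as $t\to\infty$. By \eqref{tensor} and Proposition \ref{prop:apriori}, for small $\theta>0$ we have
\[
|g^{(k)}(t)-g^{(k)}(s)|\le Ck\big(\tfrac34\big)^ke^{-\mu k}\,|t-s|^\theta\,M_{p,q'}^{\otimes k},
\]
with $q'=q$ if $\gamma<1$ and $q'=q-\theta$ if $\gamma=1$. This proves the continuity in time.
\end{proof}

\section{Appendix}

We first record two changes of variables. For $u\ne0$, the map $\omega\mapsto\sigma=2(\hat u\cdot\omega)\omega-\hat u$ doubles the polar angle measured from $\hat u$. It sends the hemisphere $\{c=\hat u\cdot\omega>0\}$ onto $\S^{d-1}\setminus\{-\hat u\}$, with $d\sigma=2^{d-1}c^{d-2}d\omega$ and $\hat u\cdot\sigma=2c^2-1$. With $\kappa$ as in Subsection \ref{ss:exp}, we get
\begin{equation}\label{omega}
\xi=(u\cdot\omega)\omega,\qquad b(\hat u\cdot\sigma)\,d\sigma=\kappa(\hat u\cdot\omega)\,d\omega .
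\end{equation}
Next fix $v$ and $\omega$, and write the reflected vector $u-2\xi$ as $r\omega'$, with $r=|u|$. Put $w=v^*=v+rc\,\omega$. Then
\[
v_1^*=w+r\omega',\qquad r=\frac{|v-w|}c,\qquad c=\omega'\cdot\frac{v-w}{|v-w|},\qquad du\,d\omega=r^{d-1}dr\,d\omega'\,d\omega=c^{-d}\,dw\,d\omega' .
\]
Inserting this in the definition of $Q^+$ with $\gamma=1$ gives \eqref{carleman}.

We turn to Lemmas \ref{lem:x} and \ref{lem:v}. If $\xi\cdot\eta=0$ and $u=\xi+\eta$, then
\begin{equation}\label{pythagoras}
|y+\xi|^2+|y+\eta|^2=|y|^2+|y+u|^2,\qquad y\in\R^d .
\end{equation}
Since $|u|\le|y|+|y+u|$, it follows that
\begin{equation}\label{max}
\max\{\jb{y+\xi},\jb{y+\eta}\}\ge\tfrac15\big(\jb y+|u|\big).
\end{equation}
Both lemmas reduce to the following estimate, in dimension $1$ and $d$ respectively.

\begin{lemma}\label{lem:conv}
Let $\Gamma\subset\R^d$ be a linear subspace of dimension $n$. Let $0<\lambda\le n$ and $q,r>\lambda$. Then, uniformly in $c\in[0,1]$ and $y\in\R^d$,
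\[
\int_\Gamma|u|^{\lambda-n}\big(\jb y+|u|\big)^{-q}\jb{y+cu}^{-r}\,du\le C\jb y^{-q}.
\]
\end{lemma}

\begin{proof}
Where $c|u|\le\jb y/2$ we have $\jb{y+cu}\ge\jb y/2$. This region contributes at most $C\jb y^{-r}\jb y^{\lambda-q}\le C\jb y^{-q}$. In the remaining region $c>0$ and $(\jb y+|u|)^{-q}\le(2c)^q\jb y^{-q}$. After the substitution $cu\mapsto u$, its contribution is at most
\[
2^qc^{q-\lambda}\jb y^{-q}\int_\Gamma|u|^{\lambda-n}\jb{y+u}^{-r}du\le2^q\jb y^{-q}\int_\Gamma|u|^{\lambda-n}\jb u^{-r}du .
\]
Here we projected $y$ onto $\Gamma$ and used the Hardy--Littlewood rearrangement inequality. The last integral is finite because $0<\lambda<r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:x}]
Let $u=\xi+\eta$. For $p=\infty$, the integrand equals $e^{-|x|^2}e^{-|x-su|^2}$ by \eqref{pythagoras}, and the bound is immediate. For $p<\infty$, by \eqref{max} the integrand is at most
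\[
C\big(\jb x+|s||u|\big)^{-p}\big(\jb{x-s\xi}^{-p}+\jb{x-s\eta}^{-p}\big).
\]
This is at most $C\jb x^{-p}$, which gives the bound with $|J|$. For the other bound, we take $s|u|$ as the variable of integration and apply Lemma \ref{lem:conv} with $n=\lambda=1$, $q=r=p$, and $c=|\xi|/|u|$ or $c=|\eta|/|u|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:v}]
By \eqref{max}, the product of the two weights is at most
\[
C\big(\jb v+|u|\big)^{-q}\big(\jb{v+\xi}^{-r}+\jb{v+\eta}^{-r}\big).
\]
Since $b$ is even, the two terms have the same integral. By \eqref{omega}, with $u=s\omega'$, the integral of the first term is
\[
\int_0^\infty\!\!\iint s^{\lambda-1}\big(\jb v+s\big)^{-q}\jb{v+cs\omega}^{-r}\,\kappa(c)\,d\omega'\,d\omega\,ds,\qquad c=\omega\cdot\omega' .
\]
The law of $c$ under $\kappa(c)\,d\omega'$ is a probability measure on $[0,1]$ that does not depend on $\omega$. So the expression is an average over $c$ of the integrals in Lemma \ref{lem:conv} with $n=d$, and it is at most $C\jb v^{-q}$. For the pair $(v,v_1)$ we have $(\xi,\eta)=(0,u)$, and we apply Lemma \ref{lem:conv} with $c=0$ and $c=1$.
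\end{proof}

\end{document}
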